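\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ord}{ord}
\newcommand{\solv}{\mathrm{solv}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{The Bogomolov property for solvable points on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Baker--Silverman, the non-torsion points of an abelian variety over the maximal abelian extension of a number field have height bounded away from zero. We construct abelian varieties over $\QQ(t)$ which have such a gap over the maximal solvable extension, and abelian varieties over $\QQ$ which have one over the maximal $n$-step solvable extension.
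\end{abstract}
\maketitle

\section{Introduction}
In \cite{BS} Baker and Silverman proved an analogue for abelian varieties of the height bound of Amoroso and Dvornicich \cite{AD}. Their theorem says that, if $A$ is an abelian variety over a number field $K$, then the N\'eron--Tate height is bounded away from zero on the non-torsion points of $A(K^{\mathrm{ab}})$.
This paper concerns the question whether such a gap can survive when abelian extensions are iterated indefinitely, that is, over the maximal prosolvable extension $K^{\solv}$. It cannot for $\mathbb{G}_m$ or for an elliptic curve, since one may divide points by two (Remark \ref{rem:elliptic}). We show that it can in higher dimensions when $K$ is a function field such as $\QQ(t)$. \smallbreak

By a \emph{global field} we mean a number field or the function field of a curve over a field of characteristic zero. Let $A$ be an abelian variety over a global field $K$, and let $\hh$ be the N\'eron--Tate height of a symmetric ample line bundle. Given an algebraic extension $L/K$, we say that $A$ has the \emph{Bogomolov property over $L$} if there is an $\varepsilon>0$ such that the set
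\[ \{x\in A(L) \mid \hh(x)\leq \varepsilon\} \]
is finite. This does not depend on the line bundle. It holds if and only if $A(L)$ has finite torsion and the heights of its non-torsion points are bounded away from zero.

\begin{theorem}\label{thm1}
Let $k$ be a finitely generated field of characteristic zero and let $K=k(t)$. For every $g\geq 4$, there is a $g$-dimensional abelian variety $A$ over $K$ with the Bogomolov property over $K^{\solv}$ such that $A(K^{\solv})$ is the direct sum of a finite group and a free abelian group of infinite rank.
\end{theorem}

One may take the Jacobian of $y^2=f(x)^2+t$, where $f\in k[x]$ is monic of degree $g+1$ with Galois group $S_{g+1}$. We deduce this from a criterion in terms of the reduction of $A$ at one place; see Theorem \ref{thm:final}. \smallbreak

The same criterion applies to most Galois extensions defined by a group-theoretic condition. We say that a profinite group \emph{involves} a finite group $P$ if $P$ is a continuous quotient of one of its closed subgroups.

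\begin{theorem}\label{thm2}
Let $L$ be a Galois extension of a global field $K$. Assume that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item\label{case:local} There is a finite place $v$ of $K$ such that $LK_v$ is not algebraically closed.
\item\label{case:nf} The field $K$ is a number field, and some finite group of prime power order is not involved in $\Gal(L/K)$.
\item\label{case:ff} The field $K$ is the function field of a curve over a finitely generated field, and some finite group is not involved in $\Gal(L/K)$.
\end{enumerate}
Then some nonzero abelian variety over $K$ has the Bogomolov property over $L$.
\end{theorem}

For $K=\QQ$, case \ref{case:nf} includes the field of constructible numbers and, for every $n$, the maximal Galois extension of derived length at most $n$. The former field, and the latter for $n\geq 2$, contain all the numbers $2^{1/2^m}$. So the Weil height has no gap on them. \smallbreak

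Height gaps over non-abelian extensions were known in several situations. Zhang treated totally real points \cite{Zhang}, Baker--Petsche treated totally $p$-adic points on elliptic curves \cite{BP}, and Habegger treated the field generated by the torsion of an elliptic curve over $\QQ$ \cite{Habegger}. The result closest to ours is due to Gubler \cite{Gubler07}, who obtained a gap for an abelian variety which is totally degenerate at $v$ over the maximal extension unramified at $v$. See \cite{FM,Pottmeyer} for related results in dynamics, and \cite{DT,LY} for recent work over function fields. In the results of Zhang, Baker--Petsche and Gubler, the local degree or the ramification index at some place is bounded. By contrast, every finite place of $K^{\solv}$ has a divisible value group and a residue field without solvable extensions. \smallbreak

For elliptic curves there remains a gap relative to $K^{\solv}$, in the spirit of Grizzard's relative Bogomolov extensions \cite{Grizzard}, and it is explicit.

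\begin{theorem}\label{thm3}
Let $K$ be the function field of a curve over a field $k$ of characteristic zero. Let $E$ be an elliptic curve over $K$ whose $j$-invariant has degree $d>0$, and let $\hh$ be the N\'eron--Tate height of the divisor $(0)$. Assume that the residue field of every pole of $j$ embeds over $k$ into $k^{\solv}$. Then
\[ \hh(x)\geq \frac{d}{48} \qquad \text{for all } x\in E(\overline{k}K^{\solv})\setminus E(K^{\solv}). \]
\end{theorem}

We emphasize that we do not answer the above question for $\QQ^{\solv}$. The absolute Galois group of $\QQ_p$ is prosolvable, so our method does not apply there. \smallbreak

As in the work of Zhang and Gubler, we contradict the equidistribution of small points at a single place. Gubler uses the absence of ramification to confine the points to a finite subset of the skeleton of $A$. We confine them instead to the fixed locus of a Galois group acting on the skeleton, and this constraint is insensitive to ramification. The idea that a non-solvable Galois action on a degenerate fibre restricts solvable points is due to P\'al \cite{Pal}, who used it to construct curves with no solvable points at all. On an abelian variety the origin is always fixed, and what we obtain is a lower bound for the height.

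\subsection{Conventions}
All global fields have characteristic zero. The curve defining a function field is smooth, projective and geometrically connected over $k$. The finite places of such a field are the closed points $v$ of the curve, with $\log|a|_v=-[k(v):k]\ord_v(a)$.

For a finite place $v$ of a global field $K$, we write $K_v$ for the completion, $G_v=\Gal(\overline{K_v}/K_v)$, and $\mathbb{C}_v$ for the completion of $\overline{K_v}$. If $L/K$ is Galois, all $K$-embeddings $L\to\overline{K_v}$ have the same image. Thus $LK_v$ is well-defined, and
\[ H_v(L):=\Gal(\overline{K_v}/LK_v) \]
is a closed normal subgroup of $G_v$. The quotient $G_v/H_v(L)$ is isomorphic to a closed subgroup of $\Gal(L/K)$.

\section{Small points}

In this section $A$ is an abelian variety over a global field $K$. We use that $\hh$ is a Galois-invariant positive semidefinite quadratic form on $A(\overline{K})$; see \cite[Chapter~9]{BG}. In particular,
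\begin{equation}\label{eq:par}
\hh(x-y)\leq 2\hh(x)+2\hh(y).
\end{equation}
We first show that a failure of the Bogomolov property is accounted for by an abelian subvariety.

\begin{lemma}\label{lem:subgroup}
Let $L/K$ be a Galois extension over which $A$ does not have the Bogomolov property. Then there is a nonzero abelian subvariety $B\subseteq A$ over $K$ such that, for every $\varepsilon>0$, the points of $B(L)$ of height at most $\varepsilon$ are Zariski dense in $B_{\overline K}$.
\end{lemma}
\begin{proof}
Let $S_\varepsilon$ be the set of points of $A(L)$ of height at most $\varepsilon$, and let $Z_\varepsilon$ be its Zariski closure in $A_{\overline K}$. As $A_{\overline K}$ is noetherian, $Z_\varepsilon$ equals a fixed closed set $Z$ for all sufficiently small $\varepsilon$. By \eqref{eq:par}, we have $S_{\varepsilon/4}-S_{\varepsilon/4}\subseteq S_\varepsilon$. Taking closures gives $Z-Z\subseteq Z$, so that $Z$ is a closed subgroup.

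Each $S_\varepsilon$ is infinite by assumption, and is stable under $\Gal(\overline K/K)$ because $L/K$ is Galois. Hence the identity component $B$ of $Z$ is a nonzero abelian subvariety defined over $K$. Since $B_{\overline K}$ is open in $Z$, the set $S_\varepsilon\cap B(L)$ is dense in it for all small $\varepsilon$, and therefore for all $\varepsilon>0$.
\end{proof}

The following consequence of a height gap is well-known; see \cite{GHP} for a discussion.

\begin{lemma}\label{lem:free}
If $A$ has the Bogomolov property over $L$, then $A(L)$ is the direct sum of a finite group and a free abelian group.
\end{lemma}
\begin{proof}
The points of height zero in $A(L)$ form a finite subgroup $T$, which is therefore the torsion subgroup. On $A(L)/T$, the function $\|x\|=\hh(x)^{1/2}$ satisfies the triangle inequality and $\|nx\|=|n|\,\|x\|$. Moreover, it is bounded away from zero on the nonzero elements. By Stepr\=ans's theorem \cite{Steprans}, an abelian group carrying such a function is free. Thus $A(L)/T$ is free, and the quotient map splits.
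\end{proof}

\begin{remark}\label{rem:elliptic}
No elliptic curve $E$ over $K$ has a height gap over $K^{\solv}$. Indeed, the group $(\ZZ/2\ZZ)^2\rtimes \mathrm{GL}_2(\ZZ/2\ZZ)$ is solvable, so $E(K^{\solv})$ is $2$-divisible. On the other hand, a point whose $x$-coordinate is an element of $K$ of sufficiently large height lies in $E(K^{\solv})$ and has positive N\'eron--Tate height. Dividing it by powers of two gives non-torsion points of arbitrarily small height.
\end{remark}

\section{Galois actions on skeleta}

Let $v$ be a finite place of a global field $K$, and let $A$ be an abelian variety over $K$. In this section we recall the skeleton of $A$ at $v$ and compute the Galois action on it in the cases we need. Our references are \cite{BL} and \cite[\S4]{Gubler10}.

Over a finite extension of $K_v$, the variety $A$ has semi-abelian reduction. Let $X_v(A)$ be the character group of the toric part of the geometric special fibre. It is a lattice of rank at most $\dim A$, and $A$ is \emph{totally degenerate at $v$} if equality holds. The group $G_v$ acts on $X_v(A)$ through a finite quotient. The representation $X_v(A)\otimes\QQ$ is invariant under isogenies and additive in products. By Poincar\'e's reducibility theorem, $X_v(B)\otimes \QQ$ is thus a direct summand of $X_v(A)\otimes\QQ$ for every abelian subvariety $B\subseteq A$ over $K$.

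Raynaud's uniformization provides a lattice $\Lambda\subset \Hom(X_v(A),\RR)$ and a continuous map
\[ \trop\colon A_{\mathbb{C}_v}^{\mathrm{an}}\longrightarrow \Sigma_v(A):=\Hom(X_v(A),\RR)/\Lambda \]
which is a homomorphism on $A(\mathbb{C}_v)$. We call the real torus $\Sigma_v(A)$ the \emph{skeleton} of $A$ at $v$. As the uniformization is canonical, $\Lambda$ is stable under $G_v$ and $\trop$ is $G_v$-equivariant.

A net in $A(\overline K)$ is \emph{generic} if it eventually leaves every proper closed subset of $A$. We will use equidistribution in the following form.

\begin{theorem}[Yuan, Faber, Gubler]\label{thm:equi}
Let $(x_i)$ be a generic net in $A(\overline K)$ with $\hh(x_i)\to 0$, and let $\varphi\colon\Sigma_v(A)\to\RR$ be continuous and $G_v$-invariant. Then
\[ \frac{1}{[K(x_i):K]}\sum_{\iota\colon K(x_i)\to\overline{K_v}}\varphi(\trop(\iota x_i))\longrightarrow \int_{\Sigma_v(A)}\varphi\,d\mu, \]
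where $\iota$ runs over the $K$-embeddings and $\mu$ is the Haar probability measure.
\end{theorem}
\begin{proof}
The Galois orbits of the $x_i$ equidistribute towards the canonical probability measure on the analytification of $A$ at $v$. See \cite{Yuan} for number fields and \cite{Faber,Gubler08} for function fields. The image of this measure under $\trop$ is $\mu$ by \cite[\S7]{Gubler10}.
\end{proof}

We now consider the group $H_v(K^{\solv})$ for a function field $K$ over $k$. In this case $K_v\cong k(v)((\pi))$, where $k(v)$ is identified with the algebraic closure of $k$ in $K_v$. If $\overline k$ denotes the algebraic closure of $k$ in $\overline{K_v}$, restriction gives a surjection $G_v\to\Gal(\overline k/k(v))$.

\begin{lemma}\label{lem:residue}
The image of $H_v(K^{\solv})$ in $\Gal(\overline k/k(v))$ contains $\Gal(\overline k/k(v)^{\solv})$.
\end{lemma}
\begin{proof}
The group $G_v/H_v(K^{\solv})$ embeds in $\Gal(K^{\solv}/K)$, so it is prosolvable. Hence the image in question is a closed normal subgroup with prosolvable quotient. Its fixed field is therefore contained in $k(v)^{\solv}$.
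\end{proof}

\begin{lemma}\label{lem:jacobian}
Let $k$ be a field of characteristic zero, and let $f\in k[x]$ be monic and separable of degree $n\geq 3$, with set of roots $R\subset\overline k$. Let $A$ be the Jacobian of the curve $y^2=f(x)^2+t$ over $k(t)$, and let $v$ be the place $t=0$. Then $A$ has dimension $n-1$ and is totally degenerate at $v$. Moreover, $X_v(A)$ is isomorphic as a $G_v$-module to the kernel of the sum map $\ZZ^R\to\ZZ$.
\end{lemma}
\begin{proof}
The polynomial $f^2+t$ is irreducible of degree $2n$ over $k(t)$, so the curve has genus $n-1$. Let $F(x,z)$ be the homogenization of $f$. The equation
\[ y^2=F(x,z)^2+tz^{2n} \]
defines a flat double cover of $\mathbb{P}^1$ over $k[[t]]$. Its special fibre is the union of the two curves $y=\pm F(x,z)$. Each is isomorphic to $\mathbb{P}^1_k$, and they meet transversally at the points above $R$. Thus the model is semistable.

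The identity component of the Picard scheme of the special fibre is a torus, whose character group is the first homology group of the dual graph \cite[\S9.2, Example~8]{BLR}. This graph has two vertices, both fixed by $G_v$, joined by edges indexed by $R$. Orienting all edges towards the same vertex identifies its first homology group with the kernel of the sum map.
\end{proof}

\begin{lemma}\label{lem:weil}
Let $H\subseteq G_v$ be a nontrivial subgroup. Then there is a simple abelian variety $A$ over $K$ such that $H$ acts nontrivially on $X_v(A)$.
\end{lemma}
\begin{proof}
Choose a finite Galois extension $M/K_v$ on which $H$ acts nontrivially. By Krasner's lemma, there is a finite extension $K'/K$ with $K'\otimes_KK_v\cong M$. Let $E$ be an elliptic curve over $K$ with split multiplicative reduction at $v$, for instance $y^2+xy=x^3+\pi$ with $\pi\in K$ a uniformizer. Then $G_v$ acts trivially on $X_v(E)=\ZZ$.

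Let $W=\Res_{K'/K}E_{K'}$. Over $\overline{K_v}$, this is a product of copies of $E$ indexed by the $K$-embeddings $K'\to\overline{K_v}$, and $G_v$ permutes the factors. Thus $X_v(W)\cong\ZZ[\Gal(M/K_v)]$, on which $H$ acts nontrivially. Since $W$ is isogenous to a product of simple abelian varieties over $K$, one of these has the required property.
\end{proof}

\section{Constant field extensions}

In this section we prove Theorem \ref{thm3}. We replace equidistribution by the explicit formulas for N\'eron functions, as in the work of Hindry--Silverman \cite{HS}.

Let $E$ be an elliptic curve over a function field $K$, with $j$-invariant $j$. For every place $v$, there is a N\'eron function $\lambda_v\colon E(\overline{K_v})\setminus\{0\}\to\RR$. If $F/K$ is finite and $y\in E(F)$ is nonzero, then
\begin{equation}\label{eq:local}
\hh(y)=\frac{1}{[F:K]}\sum_v\ \sum_{\iota\colon F\to\overline{K_v}}\lambda_v(\iota y).
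\end{equation}
We need the following two facts; see \cite{HS} and \cite[Chapter~VI]{Silverman}.
\begin{enumerate}[label=(\roman*)]
\item\label{fact:good} If $|j|_v\leq 1$, then $E$ has potentially good reduction at $v$, and $\lambda_v\geq 0$.
\item\label{fact:tate} If $|j|_v>1$, then $E$ becomes isomorphic to a Tate curve $\mathbb{G}_m/q^{\ZZ}$ over an extension of $K_v$ of degree at most two, where $|q|_v=|j|_v^{-1}$. If $y\neq 0$ is represented by a parameter $u$ with $|u|_v=1$, then
\[ \lambda_v(y)=\tfrac1{12}\log|j|_v-\log|1-u|_v\geq \tfrac1{12}\log|j|_v. \]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $L=K^{\solv}$ and $L'=\overline kL$. Let $x\in E(L')\setminus E(L)$, and choose $\sigma\in\Gal(L'/L)$ such that $y:=\sigma x-x$ is nonzero. Note that $\sigma$ fixes $k^{\solv}$, as this field is contained in $L$.

Let $v$ be a pole of $j$ and let $\iota\colon L'\to\overline{K_v}$ be a $K$-embedding. Our assumption on the poles gives $k(v)^{\solv}=k^{\solv}$. By Lemma \ref{lem:residue}, there is thus an element $\tau\in H_v(L)$ such that $\tau\iota$ and $\iota\sigma$ agree on $\overline k$. They also agree on $L$, where both are equal to $\iota$. Hence $\tau\iota=\iota\sigma$ on $L'$, and so
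\[ \iota y=\tau(\iota x)-\iota x. \]

Every square class of $K_v$ contains an element of $K$, so $LK_v$ contains all quadratic extensions of $K_v$. The Tate uniformization is therefore defined over $LK_v$, and commutes with $\tau$. If $u$ is a parameter for $\iota x$, then $\tau(u)/u$ is a parameter for $\iota y$. It has absolute value one, and \ref{fact:tate} gives $\lambda_v(\iota y)\geq\frac1{12}\log|j|_v$.

Every $K$-embedding of $K(y)$ into $\overline{K_v}$ extends to $L'$. By \eqref{eq:local} and \ref{fact:good}, we obtain
\[ \hh(y)\geq\frac1{12}\sum_v\log\max(1,|j|_v)=\frac d{12}. \]
Finally, $\hh(y)\leq 2\hh(\sigma x)+2\hh(x)=4\hh(x)$ by \eqref{eq:par}, which gives the stated bound.
\end{proof}

\begin{remark}
Theorem \ref{thm3} yields abelian varieties with an explicit gap over $K^{\solv}$. Let $k'/k$ be an extension of degree $n\geq 2$ which is linearly disjoint from $k^{\solv}$, and let $A$ be the kernel of the trace map $\Res_{k'K/K}E_{k'K}\to E$. This is a twist of $E^{n-1}$, and $A(K^{\solv})$ is the group of points of $E(k'K^{\solv})$ of trace zero. Such a point lies in $E(K^{\solv})$ only if it is killed by $n$. So, with at most $n^2$ exceptions, every element of $A(K^{\solv})$ has height at least $d/48$ as a point of $E$.
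\end{remark}

\section{The Bogomolov property over solvable extensions}

We now prove the criterion mentioned in the introduction, and then deduce Theorems \ref{thm1} and \ref{thm2}.

\begin{theorem}\label{thm:final}
Let $A$ be an abelian variety over a global field $K$, and let $L/K$ be a Galois extension. Assume that, for every nonzero abelian subvariety $B\subseteq A$ over $K$, there is a finite place $v$ such that $H_v(L)$ acts nontrivially on $X_v(B)$. Then $A$ has the Bogomolov property over $L$.
\end{theorem}
\begin{proof}
Suppose that it does not. Let $B$ be as in Lemma \ref{lem:subgroup}, and choose $v$ such that $H:=H_v(L)$ acts nontrivially on $X_v(B)$. Write $\Sigma=\Sigma_v(B)$. Then $H$ acts nontrivially on the Lie algebra $\Hom(X_v(B),\RR)$ of $\Sigma$, so the fixed locus $\Sigma^H$ is a proper closed subgroup of $\Sigma$. It is stable under $G_v$, since $H$ is normal.

As $G_v$ acts through a finite quotient, we may choose a $G_v$-invariant flat metric on $\Sigma$. Let $\varphi$ be the distance to $\Sigma^H$. This function is continuous, $G_v$-invariant, nonnegative and not identically zero. In particular,
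\[ \int_\Sigma\varphi\,d\mu>0. \]

Let $x\in B(L)$ and let $\iota\colon K(x)\to\overline{K_v}$ be a $K$-embedding. Since $L/K$ is Galois, $\iota x$ lies in $B(LK_v)$ and is thus fixed by $H$. By equivariance, $\trop(\iota x)\in\Sigma^H$. In other words, $\varphi(\trop(\iota x))=0$.

Consider the set of pairs $i=(Y,\varepsilon)$, where $Y\subsetneq B$ is closed and $\varepsilon>0$. It is directed by enlarging $Y$ and decreasing $\varepsilon$. By the choice of $B$, for every such pair there is a point $x_i\in B(L)$ outside $Y$ with $\hh(x_i)\leq\varepsilon$. The net $(x_i)$ is generic in $B$, and its heights tend to zero. By the previous paragraph, all the averages in Theorem \ref{thm:equi} vanish, whereas their limit is positive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $n=g+1\geq 5$. By Hilbert's irreducibility theorem, there is a monic polynomial $f\in k[x]$ of degree $n$ with Galois group $S_n$. Let $C$ be the smooth projective curve $y^2=f(x)^2+t$, let $A$ be its Jacobian, and let $v$ be the place $t=0$. Write $H=H_v(K^{\solv})$.

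The group $G_v$ acts on the roots of $f$ through $S_n$. The image of $H$ is a normal subgroup with solvable quotient, so it contains the alternating group and is transitive. By Lemma \ref{lem:jacobian}, it follows that $X_v(A)\otimes\QQ$ has no nonzero $H$-invariant vector. Let $B\subseteq A$ be a nonzero abelian subvariety over $K$. Since $A$ is totally degenerate at $v$, so is $B$. Thus $X_v(B)\otimes\QQ$ is a nonzero summand of $X_v(A)\otimes\QQ$, and $H$ acts nontrivially on it. By Theorem \ref{thm:final}, the variety $A$ has the Bogomolov property over $K^{\solv}$. In view of Lemma \ref{lem:free}, it remains to show that the rank is infinite.

Choose an infinite set $I\subset k$ on which $a\mapsto f(a)^2$ is injective. The quadratic extensions $K_a=K(\sqrt{t+f(a)^2})$ with $a\in I$ are pairwise distinct. Let $P_a$ and $P_a'$ be the two points of $C(K_a)$ with $x$-coordinate $a$, and let
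\[ z_a=[P_a-P_a']\in A(K^{\solv}). \]
Then $\Gal(\overline K/K)$ acts on $z_a$ through the quadratic character of $K_a$. We have $2z_a\neq0$, since otherwise $P_a$ would be a Weierstrass point of the hyperelliptic curve $C$. Hence $K(z_a)=K_a$, so the points $z_a$ are pairwise distinct. As $A(K^{\solv})$ has finite torsion, all but finitely many of them are nonzero in $A(K^{\solv})\otimes\QQ$. These are eigenvectors for distinct characters, and are therefore linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In case \ref{case:local}, the group $H_v(L)$ is nontrivial. By Lemma \ref{lem:weil}, it acts nontrivially on $X_v(A)$ for some simple abelian variety $A$ over $K$, and Theorem \ref{thm:final} applies to $A$.

We reduce the other two cases to this one. If $LK_v$ is algebraically closed, then $G_v$ is isomorphic to a closed subgroup of $\Gal(L/K)$. It thus suffices to find a place $v$ such that $G_v$ involves the given finite group.

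In case \ref{case:nf}, let $v$ lie above the prime $p$ in question. The wild inertia subgroup of $G_v$ is a free pro-$p$ group of infinite rank \cite[(7.5.1)]{NSW}, so $G_v$ involves every finite $p$-group. In case \ref{case:ff}, let $v$ be any place. The field $k(v)$ is finitely generated over $\QQ$, hence Hilbertian. Thus $G_v$ surjects onto every symmetric group, and involves every finite group.
\end{proof}

For totally degenerate abelian varieties, our criterion is optimal if one only imposes solvability at $v$. To make this precise, let $K^{\solv,v}$ be the compositum of all finite Galois extensions of $K$ whose decomposition groups at $v$ are solvable. This field contains $K^{\solv}$.

\begin{corollary}\label{cor:iff}
Let $A$ be an abelian variety over a global field $K$ which is totally degenerate at $v$. Then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{iff:a} The variety $A$ has the Bogomolov property over $K^{\solv,v}$.
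\item\label{iff:b} The torsion subgroup of $A(K^{\solv,v})$ is finite.
\item\label{iff:c} For every nonzero abelian subvariety $B\subseteq A$ over $K$, the image of $G_v$ in $\mathrm{GL}(X_v(B))$ is not solvable.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly, \ref{iff:a} implies \ref{iff:b}. As $G_v/H_v(K^{\solv,v})$ is prosolvable, Theorem \ref{thm:final} shows that \ref{iff:c} implies \ref{iff:a}.

Suppose that \ref{iff:c} fails for $B$. Then $G_v$ acts through a solvable quotient on $X_v(B)$, and hence on the period lattice $\Lambda\subset\Hom(X_v(B),\RR)$. Since $B$ is totally degenerate, its uniformization gives, for every $m\geq1$, an exact sequence of $G_v$-modules
\[ 0\to\Hom(X_v(B),\mu_m)\to B[m]\to\Lambda/m\Lambda\to0. \]
So $G_v$ acts on $B[m]$ through a solvable quotient. It follows that all torsion points of $B$ are defined over $K^{\solv,v}$, and \ref{iff:b} fails.
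\end{proof}

It remains open whether some nonzero abelian variety over $\QQ$ has the Bogomolov property over $\QQ^{\solv}$. Over $\QQ(t)$, Theorem \ref{thm1} and Remark \ref{rem:elliptic} leave open the dimensions two and three. Our criterion cannot decide these, since every finite subgroup of $\mathrm{GL}_3(\ZZ)$ is solvable.

\end{document}
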